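\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\artanh}{\operatorname{artanh}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Optimal regularity in the unit disk]{Optimal regularity for mappings of finite distortion that are quasiconformal in the unit disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal regularity of quasiconformal mappings of the unit disk that extend to the plane with $p$-exponentially integrable distortion. The function $|Df|^2\log^{2p}(e+|Df|)$ is integrable over the disk, and no larger gauge will do. Nothing is assumed of the image domain, and cusps turn out not to be extremal. We also find the sharp integrability exponents when different distortion bounds, exponential or uniform, are imposed on the two sides of the unit circle.
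\end{abstract}

\maketitle

\section{Introduction}

The optimal regularity of planar mappings under a single distortion bound was found by Astala \cite{As} for quasiconformal maps, and by Astala, Gill, Rohde and Saksman \cite{AGRS} for maps of exponentially integrable distortion. A quasiconformal map that is conformal in the unit disk $\D$ is more regular there, and the sharp result is due to Prause and Smirnov \cite{PS}, see also \cite{PTU,Pr}. When the extension has unbounded distortion, the modulus of continuity and the geometry of the image have been studied in \cite{Zap,GKT,HHPS}, but the sharp integrability of the derivative has been known only for special domains. In this paper we solve the problem in general. We also treat mappings that satisfy one distortion bound in $\D$ and another one outside. Throughout, a \emph{planar homeomorphism} is a homeomorphism of finite distortion of $\C$ onto itself.

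\subsection{Regularity in the unit disk}
Let $f$ be conformal in $\D$ and assume that $e^{pK_f}\in L^1_{\rm loc}(\C)$. By \cite{AGRS}, the function $|f'|^2\log^\beta(e+|f'|)$ is integrable over $\D$ for $\beta<p$; see \cite{HPS} for refinements of \cite{AGRS} at the borderline. Hirviniemi, Hitruhin, Prause and Saksman \cite[Theorem 5]{HHPS} reached all $\beta<2p+1$ when $f(\D)$ is $C^{1+\varepsilon}$-smooth except for finitely many outward $C^{1+\varepsilon}$-cusps. They suggested in \cite[Section 5]{HHPS} that a single cusp should be extremal in general. Our first result gives the exact answer.

\begin{theorem}\label{th:main}
Let $p>0$.

{\rm (i)} If a planar homeomorphism $f$ has $p$-exponentially integrable distortion and is quasiconformal in $\D$, then
\[
\int_\D |Df|^2\log^{2p}(e+|Df|)\,dA<\infty .
\]

{\rm (ii)} For every increasing unbounded $\eta:[0,\infty)\to[1,\infty)$ there is such a map $f$, conformal in $\D$, with
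\[
\int_\D |f'|^2\log^{2p}(e+|f'|)\,\eta(|f'|)\,dA=\infty .
\]
\end{theorem}

Thus quasiconformality in $\D$ doubles the exponent of \cite{AGRS}, whatever the dilatation in $\D$ is, and the borderline exponent is now attained. The additional logarithm seen at cusps is not available in general. The singularity in our example is a spiral.

\subsection{Two distortion bounds}
The number $2p$ is the harmonic mean of $p$ and $\infty$. This is an instance of a general rule.

\begin{theorem}\label{th:twoexp}
Let $0<p_2<p_1<\infty$, and let $f$ be a planar homeomorphism such that $e^{p_2K_f}\in L^1_{\rm loc}(\C)$ and $e^{p_1K_f}\in L^1(\D)$. Then
\[
J_f\log^\beta(e+J_f)\in L^1(\D)\quad\text{and}\quad |Df|^2\log^{\beta-1}(e+|Df|)\in L^1(\D)
\]
whenever
\[
0<\beta<\alpha:=\frac{2p_1p_2}{p_1+p_2}.
\]
Both conclusions can fail for $\beta=\alpha$.
\end{theorem}

The limiting case $p_1=p_2$ is the main theorem of \cite{AGRS}. There is a similar result for bounded distortion.

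\begin{theorem}\label{th:twoqc}
Let $1\le K_1<K_2$. If $f:\C\to\C$ is $K_2$-quasiconformal and its restriction to $\D$ is $K_1$-quasiconformal, then
\begin{equation}\label{eq:twoqc}
|f(E)|\le C_f|E|^{2/(K_1+K_2)}\qquad\text{for all Borel sets }E\subset\D .
\end{equation}
Hence $|Df|$ belongs to weak $L^q(\D)$ with $q=2(K_1+K_2)/(K_1+K_2-2)$. Both exponents are optimal.
\end{theorem}

The two ends of this scale were known. For $K_1=K_2$ it is Astala's area distortion theorem. For $K_1=1$ it is the theorem of \cite{PS}, in the borderline form proved by Prause, Tolsa and Uriarte-Tuero \cite[Theorem 5.2]{PTU}.

\subsection{Area distortion near the circle}
Theorems \ref{th:main} and \ref{th:twoexp} rest on an estimate for the image of the annulus $A_\delta=\{1-\delta<|z|<1+\delta\}$. It needs only bounds for averages of the distortion. Let $t_0\ge1$ and let $\kappa_1,\kappa_2:[t_0,\infty)\to[1,\infty)$ be $C^1$-functions with
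\begin{equation}\label{eq:kappa}
0\le t\kappa_j'(t)\le2\kappa_j(t),\qquad \kappa(t):=\kappa_1(t)+\kappa_2(t)\gtrsim t .
\end{equation}
Set
\[
W(t)=\exp\Big(\int_{t_0}^t\frac{4\,ds}{\kappa(s)}\Big)\quad\text{for }t\ge t_0,\qquad W(t)=1\quad\text{for }t<t_0,
\]
and write $\Omega_1=\D$ and $\Omega_2=\{1<|z|<2\}$.

\begin{theorem}\label{th:area}
Let $f$ be a planar homeomorphism such that, for $j=1,2$,
\begin{equation}\label{eq:hyp}
\frac1{|B|}\int_BK_f\,dA\le\kappa_j(t)\quad\text{for all disks $B\subset\Omega_j$ of radius $e^{-t}\le e^{-t_0}$.}
\end{equation}
Then
\begin{equation}\label{eq:collar}
|f(A_\delta)|\le\frac{C_f}{W(\log(1/\delta))},\qquad 0<\delta<1 .
\end{equation}
If $\kappa_1$ is constant, so that $f$ is quasiconformal in $\D$, then moreover
\begin{equation}\label{eq:strong}
\int_\D|Df|^2\,W\Big(\log\frac1{1-|z|}\Big)dA<\infty,\qquad
\int_\D|Df|^2\,W\big(\log(e+|Df|)\big)dA<\infty .
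\end{equation}
\end{theorem}

In the setting of Theorem \ref{th:main} the estimate \eqref{eq:collar} reads $|f(A_\delta)|\lesssim\log^{-2p}(1/\delta)$. This is the square of Zapadinskaya's sharp modulus of continuity \cite{Zap}, so the whole annulus obeys the bound that is optimal for a single disk of radius $\delta$ centered on the circle. The theorem also applies to sub-exponential distortion, where it doubles the exponent in the general result of Gill \cite{Gi}.

\begin{corollary}\label{co:subexp}
If a planar homeomorphism $f$ is quasiconformal in $\D$ and $\exp\big(\frac{pK_f}{1+\log K_f}\big)\in L^1_{\rm loc}$ for some $p>0$, then
$|Df|^2\big(\log\log(3+|Df|)\big)^{2p}\in L^1(\D)$.
\end{corollary}

The proof of Theorem \ref{th:area} uses neither holomorphic motions nor the Neumann series, which underlie the results of \cite{As,AGRS,PS}. Instead, a Fourier expansion along circles turns a weighted integral of the Jacobian into a sum of quadratic forms on the line. These forms contain a Coulomb potential, and they can be minimized exactly.

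\section{Prerequisites}

A sense-preserving homeomorphism $f\in W^{1,1}_{\rm loc}$ has \emph{finite distortion} if $|Df|^2\le KJ_f$ almost everywhere for some measurable and finite function $K\ge1$. The least such function is $K_f$, and the distortion is \emph{$p$-exponentially integrable} if $e^{pK_f}\in L^1_{\rm loc}$. Here $|Df|$ is the operator norm. The Hilbert--Schmidt norm satisfies $\|Df\|^2\le(K_f+1)J_f$. The Beltrami coefficient $\mu_f=f_{\bar z}/f_z$, set to zero where $f_z=0$, has modulus $(K_f-1)/(K_f+1)$. A planar homeomorphism is \emph{principal} if it is conformal near infinity with $f(z)=z+O(1/z)$. We write $\langle u\rangle_B$ for the mean of $u$ over $B$.

We always have $\int_EJ_f\le|f(E)|$, with equality when the distortion is exponentially integrable. If $B$ is a disk of radius $r$, then $\diam f(B)$ is at most the length of the image of any larger concentric circle. Hence
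\begin{equation}\label{eq:osc}
\diam f(B)\le\frac1r\int_{2B}|Df|\le\frac1r\Big(\int_{2B}K_f\Big)^{1/2}\Big(\int_{2B}J_f\Big)^{1/2}.
\end{equation}

For the basic quasiconformal theory we refer to \cite{AIM}. We use area distortion \cite{As,EH} in two forms, see \cite[Section 13.1]{AIM}. First, if $Q$ is a square and $f$ is $K$-quasiconformal in $2Q$, then
\begin{equation}\label{eq:astala}
|f(E)|\le C_K|f(Q)|\,(|E|/|Q|)^{1/K},\qquad E\subset Q .
\end{equation}
This local form follows from the global one by Stoilow factorization and Koebe's theorem. It gives $\langle|Df|^{2+\varepsilon}\rangle_Q\le C_K(|f(Q)|/|Q|)^{1+\varepsilon/2}$ for some $\varepsilon=\varepsilon(K)>0$. Secondly, if $f$ is principal and $K$-quasiconformal, then
\begin{equation}\label{eq:outside}
|f(E)|\le K|E|\qquad\text{provided that $\mu_f=0$ a.e.\ outside $E$.}
\end{equation}

The Beurling transform $\cS$ is the isometry of $L^2(\C)$ with $\cS u_{\bar z}=u_z$ for $u\in W^{1,2}(\C)$. By \cite{AIS}, if $q>2$ and $R>q-1$, then $I-\mu\cS$ is invertible on $L^q(\C)$ whenever $\|\mu\|_\infty\le1/R$, with a bound depending only on $q$ and $R$. Cauchy's estimates therefore give
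\begin{equation}\label{eq:AIS}
\|(\mu\cS)^n\|_{L^q\to L^q}\le C(q,R)R^n\qquad\text{whenever }\|\mu\|_\infty\le1 .
\end{equation}

Finally, let $f$ be a planar homeomorphism with exponentially integrable distortion. Then $f\in W^{1,2}_{\rm loc}$ in any domain where $e^{pK_f}$ is integrable for some $p>1$, see \cite[Corollary 1.2]{AGRS}. We also use David's factorization, see \cite{Da} and the proof of \cite[Corollary 4.4]{AGRS}. For each $M\ge1$ we have in $3\D$
\begin{equation}\label{eq:factor}
f=g\circ F,\qquad K_F=\max(1,K_f/M),
\end{equation}
where $F$ is a planar homeomorphism, conformal outside $3\overline\D$, and $g$ is $M$-quasiconformal in $F(3\D)$.

\section{Area distortion near the circle}

In this section we prove Theorem \ref{th:area}. We begin with the inequalities that control a single Fourier mode on one side of the circle.

\subsection{General estimates on the half-line}
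In this subsection all functions are real valued and all integrals are over $(0,\infty)$. We write $\|u\|_H^2=\int(u'^2+u^2)$ and
\[
b(k)=\sum_{m=1}^\infty\frac{k^2}{m(m^2-k^2)},\qquad0<k<1 .
\]
Recall Hardy's inequality $\|u/y\|_2\le2\|u'\|_2$ for $u\in H^1_0=H^1_0(0,\infty)$.

\begin{lemma}\label{le:model}
Let $0<k<1$, $s=\pm1$, $a\in\R$ and $u\in H_0^1$. Then
\[
\frac{a^2+\|u\|_H^2}{4k}-s\int\frac{2ae^{-y}u+u^2}{2y}\,dy\;\ge\;a^2\Big(\frac\pi4\cot\pi k-\frac s2\,b(k)\Big).
\]
\end{lemma}

\begin{proof}
We use the radial eigenfunctions of the hydrogen atom, scaled to a common energy:
\[
\ell_m(y)=\frac2{\sqrt m}\,ye^{-y}L^{(1)}_{m-1}(2y),\qquad m\ge1 .
\]
By the standard properties of Laguerre polynomials \cite[Chapter V]{Sz}, they form an orthonormal basis of $L^2(dy/y)$ and satisfy $-\ell_m''+\ell_m=2m\ell_m/y$. They are therefore an orthogonal basis of $H_0^1$, with $\|\ell_m\|_H^2=2m$. Since $L^{(1)}_{m-1}=L^{(0)}_0+\dots+L^{(0)}_{m-1}$, we also have $\int e^{-y}\ell_m\,dy/y=1/\sqrt m$.

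By Hardy's inequality the left side of the claim is continuous on $H^1_0$. For $u=\sum u_m\ell_m$ it equals
\[
\frac{a^2}{4k}+\sum_{m=1}^\infty\Big(\frac{m-sk}{2k}\,u_m^2-\frac{sa\,u_m}{\sqrt m}\Big)
\;\ge\;a^2\Big(\frac1{4k}-\frac12\sum_{m=1}^\infty\frac k{m(m-sk)}\Big).
\]
It remains to use the identities
\[
\frac k{m(m-sk)}=\frac k{m^2-k^2}+\frac{sk^2}{m(m^2-k^2)},\qquad
\pi\cot\pi k=\frac1k-\sum_{m=1}^\infty\frac{2k}{m^2-k^2}.\qedhere
\]
\end{proof}

Next we allow slowly varying weights. The role of the function $\beta$ below is to cancel the term $b(k)$.

\begin{lemma}\label{le:weight}
There is an absolute constant $C_0\ge10$ with the following property. Let $c>0$, $\chi$ and $\beta$ be locally Lipschitz functions on $(0,\infty)$ with
\begin{equation}\label{eq:slow}
0\le\chi\le4c,\qquad|c'|+|\chi'|+|\beta'|\le\varepsilon(1+1/y)\,c,
\end{equation}
and let $\phi'=-\chi/y$. Assume that
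\[
\chi(1)=4(1-\sigma)k\,c(1),\qquad\beta(1)=b(k)\chi(1),
\]
where $0<k<1$ and $C_0\varepsilon\le\sigma<1$. Then for $s=\pm1$ and every compactly supported Lipschitz function $\rho$ on $[0,\infty)$,
\begin{equation}\label{eq:half}
\int c(\rho'^2+\rho^2)-s\int(\phi+\beta)\rho\rho'\;\ge\;\rho(0)^2\Big(s\int\phi e^{-2y}+\frac\pi4\chi(1)\cot\pi k\Big).
\end{equation}
\end{lemma}

\begin{proof}
Normalize $c(1)=1$ and put $L(y)=|y-1|+|\log y|$. Integrating \eqref{eq:slow} gives
\begin{equation}\label{eq:freeze}
|\sqrt c-1|,\ |\beta-\beta(1)|\le\varepsilon Le^{\varepsilon L},\qquad|\chi/c-\chi(1)|\le5\varepsilon L .
\end{equation}
As $\varepsilon\le1/10$, the function $Le^{\varepsilon L-y}$ is bounded in $L^2$ by an absolute constant. Note also that $L/y\le C(1+1/y)^2$.

Set $a=\rho(0)$, $v=\rho-ae^{-y}$ and $u=\sqrt c\,v\in H^1_0$. Since $e^{-y}$ is orthogonal to $H^1_0$,
\[
N^2:=a^2+\|u\|_H^2=\|ae^{-y}+u\|_H^2 .
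\]
Hardy's inequality gives $\|(1+1/y)u\|_2\le3N$. From
\begin{align*}
\sqrt c\,\rho&=(ae^{-y}+u)+a(\sqrt c-1)e^{-y},\\
\sqrt c\,\rho'&=(ae^{-y}+u)'-a(\sqrt c-1)e^{-y}-\frac{c'}{2c}\,u
\end{align*}
we obtain $\int c(\rho'^2+\rho^2)=N^2+O(\varepsilon N^2)$. Here and below the implied constants are absolute.

Write $\rho^2=a^2e^{-2y}+P$, so that $cP=2a\sqrt c\,e^{-y}u+u^2$. We have $P=O(y)$ at $0$ and $P=O(e^{-2y})$ at infinity. Integration by parts gives
\[
\int(\phi+\beta)\rho\rho'=-a^2\int(\phi+\beta)e^{-2y}+\frac12\int\Big(\frac\chi y-\beta'\Big)P .
\]
By \eqref{eq:slow}, \eqref{eq:freeze} and the Cauchy--Schwarz inequality,
\begin{gather*}
\int\beta e^{-2y}=\tfrac12\beta(1)+O(\varepsilon),\qquad\int|\beta'P|=O(\varepsilon N^2),\\
\int\frac{\chi P}y=\chi(1)\int\frac{2ae^{-y}u+u^2}y+O(\varepsilon N^2).
\end{gather*}
So the left side of \eqref{eq:half} is at least
\[
(1-C\varepsilon)N^2-s\chi(1)\int\frac{2ae^{-y}u+u^2}{2y}+sa^2\Big(\int\phi e^{-2y}+\tfrac12b(k)\chi(1)\Big).
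\]
If $C_0\ge C$, then $1-C\varepsilon\ge1-\sigma=\chi(1)/(4k)$, and Lemma \ref{le:model} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:area}}
By \eqref{eq:kappa} we have $\kappa(t)\lesssim t^2$ and $W(2t)\lesssim W(t)$. Increasing $t_0$ changes $W$ only by a bounded factor, so we may take $t_0$ as large as we please. We use a truncation parameter $T\ge t_0$. Constants $C$, and those implied by $O(\cdot)$, depend neither on $T$ nor on the enlargement of $t_0$. Constants $C_f$ may depend on $f$ and $t_0$, but not on $T$.

\medskip\noindent\emph{Step 1: the weights.}
For $t\ge t_0$ and $j=1,2$ define
\begin{gather*}
\sigma=t^{-1/4},\qquad\vartheta=\min(1,T/t)^4,\qquad\lambda_j=\kappa_j+\sigma\kappa,\qquad k_j=\frac{\lambda_j}{\lambda_1+\lambda_2},\\
w(t)=\exp\int_{t_0}^t\frac{4(1-\sigma)\vartheta}{\lambda_1+\lambda_2},\qquad c_j=\frac{\vartheta w}{\lambda_j},\qquad\beta_j=b(k_j)\,w' .
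\end{gather*}
These choices give
\begin{equation}\label{eq:relations}
k_1+k_2=1,\qquad w'=4(1-\sigma)k_jc_j .
\end{equation}
For $t\le T$ we have $w'/w=4/\kappa+O(t^{-5/4})$. Hence, uniformly in $T$,
\begin{equation}\label{eq:wW}
w(t)\approx W(t)\qquad\text{for }t_0\le t\le T .
\end{equation}
The logarithmic derivatives of $\lambda_j$, $k_j$, $w$, $w'$ and $c_j$ are $O(1/t)$. Since $1-k_j\ge\sigma/3$, we have $b(k_j)\le C/\sigma$ and $b'(k_j)\le C/\sigma^2$. It follows that
\begin{equation}\label{eq:slow2}
|c_j'|+|w''|+|\beta_j'|\le Ct^{-1/2}c_j .
\end{equation}
For fixed $T$ the function $w$ is bounded, $C_T^{-1}t^{-6}\le c_j\le C_Tt^{-4}$, and $\beta_j(t)\to0$ as $t\to\infty$. For $t<t_0$ we let $\sigma,k_j,c_j,\beta_j$ and $w'$ keep their values at $t_0$, so that $w$ is continued as an affine function.

From now on we view functions of $t$ also as functions of $x\ne0$, by the convention
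\[
t=\log(1/|x|),\qquad j=1\text{ for }x<0,\qquad j=2\text{ for }x>0 .
\]
Put $c(x)=c_j(t)$, $V(x)=w(t)+\beta_j(t)$ and $V(0)=w(\infty)$. Then $V$ is continuous and $|V'(x)|\le Cc(x)/|x|$. In particular $V$ is locally absolutely continuous on $\R$.

\medskip\noindent\emph{Step 2: one Fourier mode.}
We claim that
\begin{equation}\label{eq:mode}
-\frac n2\int_\R V'|\rho|^2\,dx\le\int_\R c\,\big(|\rho'|^2+n^2|\rho|^2\big)\,dx
\end{equation}
for every integer $n$ and every compactly supported absolutely continuous $\rho:\R\to\C$. We may assume that $n\ne0$, that $\rho$ is real and that the right side is finite. We may also assume that $\rho$ is Lipschitz. Indeed, $c$, $1/c$ and $V'$ are locally integrable, so both sides converge when $\rho'$ is approximated in $L^2(c\,dx)$ by bounded functions with mean zero and support in a fixed interval.

The left side of \eqref{eq:mode} equals $n\int V\rho\rho'$. On each half-line substitute $y=|nx|$, so that $t=\log|n|-\log y$. We apply Lemma \ref{le:weight} with
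\[
\phi(y)=w(t),\qquad\chi(y)=w'(t),\qquad c(y)=c_j(t),\qquad\beta(y)=\beta_j(t).
\]
Let $t_n^*=\max(t_0,\log|n|)$. For $t\ge t_0$ we have $t_n^*\le(1+\log^+y)\,t$. Hence \eqref{eq:relations} and \eqref{eq:slow2} give \eqref{eq:slow} with $\varepsilon=C(t_n^*)^{-1/2}$. The conditions at $y=1$ hold with $k=k_j(t_n^*)$ and $\sigma=(t_n^*)^{-1/4}$, and $\sigma\ge C_0\varepsilon$ if $t_0$ is large.

Take $s=\operatorname{sgn}n$ on the positive half-line and $s=-\operatorname{sgn}n$ on the negative one. When the two inequalities \eqref{eq:half} are added, their right sides cancel: $\phi$ and $\chi$ are the same on both sides, and
\[
\cot\pi k_1+\cot\pi k_2=0 .
\]
Multiplying the sum by $|n|$ gives \eqref{eq:mode}.

\medskip\noindent\emph{Step 3: smoothing.}
Let $F(\zeta)=f(e^\zeta)$, where $\zeta=x+i\theta$ and $\theta\in\R/2\pi\mathbb Z$. Define a measure $\nu$ on $\R$ and its distribution function by
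\[
\nu(I)=|f(\{z:\log|z|\in I\})|,\qquad S(x)=|f(\{|z|<e^x\})| .
\]
Then $\int_{\{x\in I\}}J_F\,dA\le\nu(I)$. For almost every $x$ the map $\theta\mapsto F(x+i\theta)$ is an absolutely continuous, positively oriented Jordan curve, so
\[
S(x)=\frac12\Im\int_0^{2\pi}\overline F\,F_\theta\,d\theta .
\]

Since $K_F$ is controlled only on average, we smooth $F$. For $0<|x|<e^{-t_0}$ set
\[
r(x)=|x|\,t^{-3},\qquad g(\zeta)=\langle F\rangle_{B(\zeta,r(x))},
\]
and let $g=F$ for $x=0$. Then $g$ is continuous, and it is $C^1$ for $x\ne0$. Note that $|r'|\le Ct^{-3}$.

Let $B=B(\zeta,R)$ with $r(x)\le R\le6r(x)$. The exponential function maps $B$ into a disk in $\Omega_j$ of radius $e^x(e^R-1)$. By \eqref{eq:hyp} and \eqref{eq:kappa},
\begin{equation}\label{eq:avK}
\langle K_F+1\rangle_B\le(1+CR)\,\kappa_j(t+3\log t+1)+1\le\kappa_j(t)+C\kappa(t)\frac{\log t}t .
\end{equation}
With $B=B(\zeta,r(x))$, differentiation and the Cauchy--Schwarz inequality give
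\begin{equation}\label{eq:Dg}
\|Dg(\zeta)\|^2\le(1+|r'|)^2\langle\|DF\|\rangle_B^2\le\Big(\kappa_j+C\kappa\frac{\log t}t\Big)\langle J_F\rangle_B .
\end{equation}
The functions $r$, $t$, $c$, $\kappa_j$ and $\kappa$ vary on $6B$ by factors $1+O(t^{-3})$. Put $x_1=e^{-t_0}/4$ and $X=\{0<|x|<x_1\}$. Fubini's theorem yields
\begin{equation}\label{eq:energy}
\int_{\{x\in X\}}c\,\|Dg\|^2\,dA\le C_f+\int_Xc\,\Big(\kappa_j+C\kappa\frac{\log t}t\Big)d\nu .
\end{equation}

We must also compare $S$ with $S_g(x)=\frac12\Im\int_0^{2\pi}\overline g\,g_\theta\,d\theta$. Integration by parts in $\theta$ shows that
\[
S_g-S=\frac12\Im\int_0^{2\pi}\overline{(g-F)}\,(g_\theta+F_\theta)\,d\theta
\]
for almost every $x$. Cover $\{x\in X\}$ by disks $B=B(\zeta,r(x))$ such that the disks $6B$ have bounded overlap. On such a disk $|g-F|\le\diam F(3B)$, and \eqref{eq:osc} and \eqref{eq:avK} give
\[
\int_B|g-F|\,(|Dg|+|DF|)\le\frac Cr\Big(\int_{6B}|DF|\Big)^2\le Cr\kappa\int_{6B}J_F .
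\]
Multiplying by $c/|x|$ and summing over the disks, we get
\begin{equation}\label{eq:compare}
\int_X|V'|\,|S_g-S|\,dx\le C_f+C\int_Xc\,\kappa\,t^{-3}\,d\nu .
\end{equation}

\medskip\noindent\emph{Step 4: summing the modes.}
Let $\varphi(x)$ be a smooth cut-off function which equals $1$ for $|x|\le x_1$ and vanishes for $|x|\ge2x_1$. Expand $G=\varphi g=\sum_nG_n(x)e^{in\theta}$. Then $\varphi^2S_g=\pi\sum_nn|G_n|^2$. By \eqref{eq:energy} and the local integrability of $1/c$, each $G_n$ is absolutely continuous. Moreover, by \eqref{eq:Dg},
\[
\sum_n|n||G_n(x)|^2\le\sum_n\int_{|\xi|\ge|x|}\big(|G_n'|^2+n^2|G_n|^2\big)\,d\xi\le C_f\,t^2,
\]
and $t^2|V'|$ is integrable near $x=0$. We may therefore sum \eqref{eq:mode} with $\rho=G_n$ over $n$, which gives
\[
-\int_\R V'\varphi^2S_g\,dx\le\int c\,\|DG\|^2\,dA .
\]
The region $|x|\ge x_1$ contributes at most $C_f$ in absolute value to either side. Since $V\ge w$, integration by parts gives
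\[
\int_{(-x_1,x_1)}w\,d\nu\le C_f-\int_XV'S\,dx .
\]
Now use \eqref{eq:energy} and \eqref{eq:compare}. For large $t_0$ the error terms $C\kappa\log t/t$ and $C\kappa t^{-3}$ add up to at most $\sigma\kappa/2$. Recalling that $c=\vartheta w/\lambda_j$ and that $w$ is bounded, we arrive at
\begin{equation}\label{eq:final}
\int_{(-x_1,x_1)}w\,\Big(1-\vartheta\,\frac{\kappa_j+\sigma\kappa/2}{\kappa_j+\sigma\kappa}\Big)d\nu\le C_f .
\end{equation}
At $x=0$ the integrand is understood to be $w(\infty)$.

The integrand in \eqref{eq:final} is nonnegative, and it is at least $w(T)/2$ for $|x|\le e^{-2T}$. By \eqref{eq:wW},
\[
\nu([-e^{-2T},e^{-2T}])\le C_f/W(T).
\]
As $W$ is doubling, this is \eqref{eq:collar}.

Suppose that $\kappa_1$ is constant. For large $t_0$ we have $\sigma\kappa\ge\kappa_1$, so the integrand in \eqref{eq:final} is at least $w/4$ for $x<0$. Letting $T\to\infty$ proves the first assertion in \eqref{eq:strong}. For the second, we sum the estimate stated after \eqref{eq:astala} over Whitney squares of $\D$ and obtain
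\begin{equation}\label{eq:gehring}
\int_\D|Df|^{2+\varepsilon}(1-|z|)^\varepsilon\,dA<\infty .
\end{equation}
Where $|Df|\le(1-|z|)^{-2}$, the second integrand in \eqref{eq:strong} is bounded by a multiple of the first. Elsewhere it is bounded by a multiple of $|Df|^{2+\varepsilon/2}\le|Df|^{2+\varepsilon}(1-|z|)^\varepsilon$, because $W$ grows at most polynomially. Thus \eqref{eq:gehring} completes the proof. \qed

\section{Regularity in the unit disk}

We now apply Theorem \ref{th:area} and construct the examples showing that the results are sharp.

\subsection{Proof of Theorem \ref{th:main} and Corollary \ref{co:subexp}}
If $e^{pK_f}\in L^1_{\rm loc}$, Jensen's inequality gives \eqref{eq:hyp} with $\kappa_2(t)=2t/p+C$. We take $\kappa_1$ constant. Then $W(t)\approx t^{2p}$, and part (i) follows from \eqref{eq:strong}. In Corollary \ref{co:subexp} the gauge is convex for large arguments. Jensen's inequality now allows $\kappa_2(t)=\frac{2t}p(\log t+2\log\log t)$ for large $t$, and then $W(t)\approx\log^{2p}t$.

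We turn to part (ii). The example is a slowly varying version of the complex power maps of a half-plane, for which see \cite[Section 2]{Pr}. Let
\[
\gamma(\zeta)=\sum_{m=1}^\infty2^{-m}\sqrt{a_m}\,\zeta^{-1/2-a_m},\qquad\Re\zeta\ge1,
\]
where $0<a_m<1/2$ is so small that $4^{-m}a_m\int_1^\infty t^{-1-2a_m}\eta(e^{t/2})\,dt\ge m$. This is possible because $\eta$ increases to infinity. Then
\begin{equation}\label{eq:gamma}
\int_1^\infty\gamma(t)^2\,dt<\infty,\qquad\int_1^\infty\gamma(t)^2\eta(e^{t/2})\,dt=\infty .
\end{equation}
Let $h$ be holomorphic with
\[
h'(\zeta)=\frac p\zeta+\zeta^{-5/4}+\frac{\gamma(\zeta)^2}2+i\gamma(\zeta).
\]
Write $\zeta=t+i\theta$ and $s=h'(t)$. We have $\gamma(t)=O(t^{-1/2})$, and $h''(\zeta)=O(t^{-3/2})$ for $0\le\theta\le\pi$.

Define $H(\zeta)=h(\zeta)$ for $0\le\theta\le\pi$. For $\pi\le\theta\le2\pi$ let $H$ interpolate linearly in $\theta$ between $h(t+i\pi)$ and $h(t)+2\pi i$. In the latter strip
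\[
H_t=s+O(t^{-3/2}),\qquad H_\theta=i(2-s)+O(t^{-3/2}).
\]
Hence $\|DH\|^2=4+O(1/t)$ and
\[
J_H=2\Re s-|s|^2+O(t^{-3/2})=\frac{2p}t+2t^{-5/4}+O(t^{-3/2}).
\]
For large $t$ this gives
\begin{equation}\label{eq:KH}
pK_H\le2t-t^{3/4}/p .
\end{equation}

In both strips $\Re H_t>0$ for large $t$, and $\Re H=p\log t+O(1)$ by \eqref{eq:gamma}. So $(\Re H,\theta)$ can be used as coordinates near $t=\infty$. In these coordinates $\Im H$ has $\theta$-derivative $J_H/\Re H_t>0$, and it increases by exactly $2\pi$ over $0\le\theta\le2\pi$. Therefore
\[
f_0(e^{-\zeta})=e^{-H(\zeta)},\qquad f_0(0)=0,
\]
is a homeomorphism near the origin. It is locally quasiconformal away from $0$, and $e^{pK_{f_0}}$ is integrable by \eqref{eq:KH}. Since $|Df_0|\le(K_{f_0}J_{f_0})^{1/2}\in L^1$, it has finite distortion.

In the lower half-plane $f_0$ is conformal and $|f_0'|\approx e^t|s|t^{-p}$. As $|s|\ge\max(\gamma(t),p/t)$, we have $|f_0'|\ge e^{3t/4}$ for large $t$. For any fixed $\delta>0$ and any small lower half-disk $B^-$ centered at $0$ we conclude that, for some $t_1$,
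\begin{equation}\label{eq:diverge}
\int_{B^-}|f_0'|^2\log^{2p}(e+|f_0'|)\,\eta(\delta|f_0'|)\,dA\gtrsim\int_{t_1}^\infty\gamma(t)^2\eta(e^{t/2})\,dt=\infty .
\end{equation}

It remains to make the example global. Let $B$ be a small disk centered at $0$. As $f_0$ is quasiconformal near $\partial B$, its restriction to $B$ extends to a homeomorphism of the sphere which is quasiconformal outside $\overline B$. By the measurable Riemann mapping theorem we can make the extension conformal outside $\overline B$, by postcomposing with a quasiconformal map that is conformal in $f_0(B)$. The result is conformal in the whole lower half-plane. Finally, we precompose with a M\"obius map taking $\D$ to that half-plane and $1$ to $0$, and postcompose with a M\"obius map so that $\infty$ is fixed. Near the point $1$ the resulting map $f$ differs from $f_0$ only by conformal changes of coordinates. Part (ii) now follows from \eqref{eq:diverge}. \qed

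\subsection{Proof of Theorem \ref{th:twoexp}}
Here Theorem \ref{th:area} must be complemented by an interior estimate in which the integral of $e^{pK_f}$ enters only through its logarithm. We obtain it by adapting the Neumann series argument of \cite{Da} and \cite[Section 3]{AGRS}.

\begin{lemma}\label{le:interior}
Let $2<\alpha<p$ and $t,T\ge1$. Let $f$ be a planar homeomorphism with exponentially integrable distortion, and let $B$ be a disk with $\langle e^{pK_f}\rangle_{4B}\le e^t$. If $E\subset B$ and $|E|\le e^{-T}|B|$, then
\[
|f(E)|\le C(p,\alpha)\,t\,T^2\,(t/T)^\alpha\,|f(4B)| .
\]
\end{lemma}

\begin{proof}
Assume that $B=\D$, $f(0)=0$ and $|f(4B)|=1$. By Jensen's inequality and \eqref{eq:osc}, $|f|\le C\sqrt t$ on $2B$. Fix $\varphi\in C_0^\infty(2B)$ with $\varphi=1$ on $B$, and let $\mu=\mu_f\mathbf 1_{2B}$. The function $\omega=(\varphi f)_{\bar z}\in L^2$ satisfies
\[
\omega=\mu\cS\omega+h_0,\qquad h_0=(\varphi_{\bar z}-\mu\varphi_z)f,\qquad|h_0|\le C\sqrt t\,\mathbf 1_{2B}.
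\]
Put $h_n=(\mu\cS)^nh_0$ and fix $L$ with $4<L<4p/\alpha$. Choose $q>2$ so close to $2$ that $q-1<e^{L\varepsilon}$, where $\varepsilon=1/2-1/q$. By \eqref{eq:AIS} and H\"older's inequality,
\begin{equation}\label{eq:small}
\|\cS h_n\|_{L^2(G)}\le C\sqrt t\,(e^{Ln}|G|)^\varepsilon\qquad\text{for all measurable }G .
\end{equation}

The set $G_n=\{z\in2B:K_f>4(n+t)/\alpha\}$ has area at most $Ce^{-4pn/\alpha}$. Outside it,
\[
|\mu|\le e^{-\alpha/(2(n+t))}\le\Big(\frac{n+t}{n+1+t}\Big)^{\alpha/2}.
\]
With $\varepsilon_1=\varepsilon(4p/\alpha-L)>0$ we get from \eqref{eq:small}
\[
\|h_{n+1}\|_2\le\Big(\frac{n+t}{n+1+t}\Big)^{\alpha/2}\|h_n\|_2+C\sqrt t\,e^{-\varepsilon_1n}.
\]
Iteration gives $\|h_n\|_2\le C\sqrt t\,(1+n/t)^{-\alpha/2}$. Thus $\sum h_n$ converges in $L^2$. Its sum is $\omega$, because $I-\mu\cS$ is injective on $L^2$ when $|\mu|<1$ almost everywhere. Since $f_z=\cS\omega$ on $B$,
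\begin{align*}
|f(E)|^{1/2}\le\|\cS\omega\|_{L^2(E)}&\le C\sqrt t\,\Big(\sum_{n\le T/(2L)}e^{\varepsilon(Ln-T)}+\sum_{n>T/(2L)}(t/n)^{\alpha/2}\Big)\\
&\le C\sqrt t\;T\,(t/T)^{\alpha/2}.\qedhere
\end{align*}
\end{proof}

Let $f$ and $\alpha$ be as in Theorem \ref{th:twoexp}, and note that $\alpha<p_1$. Theorem \ref{th:area} applies with $\kappa_j(t)=2t/p_j+C$ and gives
\begin{equation}\label{eq:collarexp}
|f(A_\delta)|\lesssim\log^{-\alpha}(e+1/\delta).
\end{equation}
Let $E\subset\D$ have area $e^{-2T}$, with $T$ large, and assume first that $\alpha>2$. With $\delta=e^{-T/4}$ we have $|f(E\cap A_\delta)|\lesssim T^{-\alpha}$. Cover $\D\setminus A_\delta$ by Whitney disks $B$ such that the disks $4B$ lie in $\D$ and have bounded overlap. Their radii are comparable to $2^{-m}$ with $1\le m\lesssim T$, and all of them satisfy $|E|\le e^{-T}|B|$. The disks of generation $m$ have $\langle e^{p_1K_f}\rangle_{4B}\le e^{Cm}$, and the sum of their areas $|f(4B)|$ is $O(m^{-\alpha})$ by \eqref{eq:collarexp}. Lemma \ref{le:interior} yields
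\[
|f(E)|\lesssim T^{-\alpha}+\sum_{m\lesssim T}mT^2(m/T)^\alpha m^{-\alpha}\lesssim T^{4-\alpha}.
\]

As in \cite{AGRS}, factorization removes both the loss $T^4$ and the assumption $\alpha>2$. The map $F$ in \eqref{eq:factor} satisfies our hypotheses with the exponents $Mp_1$ and $Mp_2$. For $M>2/\alpha$, the last estimate and \eqref{eq:astala} give
\[
|f(E)|\lesssim|F(E)|^{1/M}\lesssim T^{4/M-\alpha}.
\]
Hence $|f(E)|\lesssim\log^{-\alpha'}(e+1/|E|)$ for every $\alpha'<\alpha$.

Take $\beta<\alpha'<\alpha$. The set $E_m=\{z\in\D:\log J_f>2^m\}$ has area $O(\exp(-2^m))$, so $\int_{E_m}J_f\lesssim2^{-m\alpha'}$. Summing over $m$ shows that $J_f\log^\beta(e+J_f)\in L^1(\D)$. By treating separately the sets where $p_1K_f\ge3\log(e+|Df|)$ and where this fails, we see that
\[
|Df|^2\log^{\beta-1}(e+|Df|)\lesssim e^{p_1K_f}+J_f\log^\beta(e+J_f).
\]
This proves the second conclusion.

For sharpness, consider maps of the form
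\begin{equation}\label{eq:radial}
f_0(re^{i\theta})=R(r)e^{i\Theta(\theta)},\qquad
\Theta'=\theta_1\text{ on }(0,\pi),\quad\Theta'=\theta_2\text{ on }(\pi,2\pi),
\end{equation}
where $\theta_1,\theta_2$ are constants with $\theta_1+\theta_2=2$, and $0<a:=rR'/R\le\min(\theta_1,\theta_2)$. In the $j$th half-plane,
\[
K_{f_0}=\theta_j/a,\qquad|Df_0|=\theta_jR/r,\qquad J_{f_0}=\theta_jaR^2/r^2 .
\]
Choose $\theta_j=\alpha/p_j$ and, for large $t=\log(1/r)$, $a=\alpha/(2t-2\sqrt t)$. Then $p_jK_{f_0}=2t-2\sqrt t$, so the exponential integrals converge near $0$. On the other hand $R\approx t^{-\alpha/2}$, and for $\beta=\alpha$ both integrals in the theorem diverge like $\int dt/t$ over an upper half-disk. We transfer the example to $\D$ as in the previous subsection. It also shows that \eqref{eq:collarexp} is sharp. \qed

\section{Bounded distortion}

In this section $k_j=(K_j-1)/(K_j+1)$ and $a=2/(K_1+K_2)$. We combine Astala's variational argument \cite{As} with Smirnov's observation \cite{Sm} that Harnack's inequality improves for holomorphic motions with a reflection symmetry. The reductions follow \cite[Section 5]{PTU}. The new point is the construction of the motion, by solving a three point interpolation problem separately at each pair of points $z,\bar z$. Nevanlinna--Pick interpolation was used in a different way in \cite{Pr}, to bound the exponents of a given motion over the bidisk.

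\begin{lemma}\label{le:disks}
Let $f$ be a principal quasiconformal map such that $\mu_f=0$ outside $\D$, $|\mu_f|\le k_1$ in the upper half-plane and $|\mu_f|\le k_2$ in the lower half-plane. If $U$ is a union of disjoint disks $D_m=B(x_m,r_m)\subset\D$ with $x_m\in\R$, then
\[
|f(U)|\le C(K_2)\,|U|^a .
\]
\end{lemma}

\begin{proof}
We may assume that there are finitely many disks. Let $g$ be the principal map with Beltrami coefficient $\mu=\mu_f\mathbf 1_{\C\setminus U}$. Applying \eqref{eq:outside} to $f\circ g^{-1}$, and then quasisymmetry and Koebe's theorem, we get
\[
|f(U)|\le K_2|g(U)|\le C(K_2)\sum_mr_m^2|g'(x_m)|^2 .
\]
So it suffices to prove that
\begin{equation}\label{eq:disks}
\sum_mr_m^2|g'(x_m)|^2\le\Big(\sum_mr_m^2\Big)^a .
\end{equation}

By monotonicity there is a unique $\tau\in(k_2,1)$ with
\begin{equation}\label{eq:tau}
\artanh(k_1/\tau)+\artanh(k_2/\tau)=2\artanh\tau .
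\end{equation}
This equation says that $(k_1+k_2)(1+\tau^2)=2(\tau^2+k_1k_2)$, whence
\begin{equation}\label{eq:taua}
\frac{1-\tau^2}{1+\tau^2}=\frac{(1-k_1)(1-k_2)}{1-k_1k_2}=a .
\end{equation}
For $z$ in the upper half-plane put
\[
u=\frac{\mu(z)}{i\tau},\qquad v=\frac{\overline{\mu(\bar z)}}{-i\tau}.
\]
By \eqref{eq:tau} and the triangle inequality, the hyperbolic distance between $u$ and $v$ in $\D$ is at most the distance between $i\tau$ and $-i\tau$. Hence, with $M_u(\lambda)=(\lambda-u)/(1-\bar u\lambda)$, the function
\[
m_z(\lambda)=\lambda\,M_u^{-1}\Big(\frac{M_u(v)}{M_{i\tau}(-i\tau)}\,M_{i\tau}(\lambda)\Big)
\]
is holomorphic in $\D$ and $|m_z(\lambda)|\le|\lambda|$. It is measurable in $z$, it vanishes identically if $u=v=0$, and
\[
m_z(i\tau)=\mu(z),\qquad m_z(-i\tau)=\overline{\mu(\bar z)} .
\]

Define $\mu_\lambda(z)=m_z(\lambda)$ and $\mu_\lambda(\bar z)=\overline{m_z(\bar\lambda)}$, and let $g_\lambda$ be the principal map with coefficient $\mu_\lambda$. The family $g_\lambda$ is holomorphic in $\lambda\in\D$, and
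\[
g_0(z)=z,\qquad g_{i\tau}=g,\qquad g_{\bar\lambda}(\bar z)=\overline{g_\lambda(z)} .
\]
Each $g_\lambda$ is conformal in $U$ and outside $\overline\D$. By the area theorem,
\[
\pi\sum_mr_m^2|g_\lambda'(x_m)|^2\le|g_\lambda(\D)|\le\pi .
\]
Let $(q_m)$ be the probability vector proportional to $(r_m^2|g'(x_m)|^2)$, and put
\[
H(\lambda)=-\sum_mq_m\log\frac{r_m^2\,g_\lambda'(x_m)^2}{q_m},
\]
with the branches that are real at $\lambda=0$. Then $H(\bar\lambda)=\overline{H(\lambda)}$. Jensen's inequality gives $\Re H\ge0$ and $H(0)\ge-\log\sum r_m^2$. The even part of $H$ is a holomorphic function of $\lambda^2$ with nonnegative real part, and its value at $\lambda=i\tau$ is $\Re H(i\tau)$. Harnack's inequality and \eqref{eq:taua} now yield
\[
-\log\sum_mr_m^2|g'(x_m)|^2=\Re H(i\tau)\ge\frac{1-\tau^2}{1+\tau^2}\,H(0)\ge-a\log\sum_mr_m^2,
\]
which is \eqref{eq:disks}.
\end{proof}

\subsection{Proof of Theorem \ref{th:twoqc}}
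Since $a<1/K_1$, the estimate \eqref{eq:astala} handles compact subsets of $\D$. It thus suffices to work near a boundary point. After a M\"obius change of variable and a Stoilow factorization, we may assume that $f$ is as in Lemma \ref{le:disks} and that $E\subset(-\frac14,\frac14)\times(0,\frac14)$.

For a dyadic interval $I\subset[-\frac14,\frac14]$ let $D_I$ be the disk with diameter $I$, and put
\[
Q_I=I\times[\,|I|,2|I|\,),\qquad\Lambda_I=|f(D_I)|/|D_I| .
\]
The squares $Q_I$ cover $E$, and $|f(Q_I)|\approx\Lambda_I|Q_I|$ by quasisymmetry. For $m\in\mathbb Z$ let $G_m$ be the union of the squares $Q_I$ with $2^m<\Lambda_I\le2^{m+1}$. Let $U_m$ be the union of the disks $D_I$ over the maximal intervals $I$ with $\Lambda_I>2^m$. Lemma \ref{le:disks} gives $2^m|U_m|\lesssim|U_m|^a$. Since $\sum_{I'\subset I}|Q_{I'}|=2|I|^2$, it follows that
\[
|G_m|\lesssim|U_m|\lesssim2^{-m/(1-a)},\qquad|f(G_m)|\lesssim2^{-ma/(1-a)} .
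\]
Moreover, $f$ is $K_1$-quasiconformal in $2Q_I$. By \eqref{eq:astala} and H\"older's inequality,
\[
|f(E\cap G_m)|\lesssim2^m|E|^{1/K_1}|G_m|^{1-1/K_1}\lesssim|E|^{1/K_1}\,2^{m(1/K_1-a)/(1-a)} .
\]
We use the last bound when $2^m\le|E|^{a-1}$, and the bound for $|f(G_m)|$ otherwise. Both geometric series are $O(|E|^a)$, which proves \eqref{eq:twoqc}. The weak type estimate follows by taking $E=\{z\in\D:|Df|>s\}$.

For sharpness, choose $R(r)=r^a$ and $\theta_j=aK_j$ in \eqref{eq:radial}; such maps also appear in \cite[Section 6]{Pr}. The distortion is $K_j$ in the $j$th half-plane, upper half-disks $E$ centered at $0$ satisfy $|f_0(E)|\approx|E|^a$, and $|Df_0|\approx r^{a-1}=r^{-2/q}$. Composition with M\"obius maps transfers the example to $\D$. \qed

\end{document}
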